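\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Divergence-type equations without ellipticity]{Continuous solutions for divergence-type equations associated to arbitrary systems of complex vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

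\begin{abstract}
Moonens and Picon proved that, for an elliptic system of complex vector fields, the equation
$$L_1^*v_1+\dots+L_n^*v_n=F$$
has a continuous solution in a small open set exactly when $F$ is an $\cL$-charge. We determine all the smooth systems and all the open sets for which this characterization is true. Locally, it holds if and only if test functions with $\cL$-gradient bounded in $L^1$ are equi-integrable. Globally, a convexity condition has to be added, and an example shows that it cannot be omitted. In particular the characterization holds in every open set for elliptic systems and for real H\"ormander systems. For real vector fields it is equivalent to an isoperimetric condition, and to H\"ormander's condition when they are analytic. The criterion extends to operators of any order, with no canceling assumption.
\end{abstract}
\maketitle

\section{Introduction}

J.~Bourgain and H.~Brezis \cite{BB} discovered that every $F\in L^N(\mathbb T^N)$ with mean zero is the divergence of a continuous vector field. T.~De Pauw and W.~Pfeffer \cite{DP} then described all the distributions in $\R^N$ with this property, by means of a continuity condition involving $\|\varphi\|_1$ and $\|\nabla\varphi\|_1$.

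Let now $\cL=\{L_1,\dots,L_n\}$ be a system of vector fields with smooth complex coefficients in an open set $\Omega\subseteq\R^N$. Put $\nabla_\cL\varphi:=(L_1\varphi,\dots,L_n\varphi)$, and consider in an open set $U\subseteq\Omega$ the equation
\begin{equation}\label{eq.main}
\diver_{\cL^*}v:=L_1^*v_1+\dots+L_n^*v_n=F.
\end{equation}
A distribution $F\in\D'(U)$ is an \emph{$\cL$-flux} in $U$ if \eqref{eq.main} has a continuous solution, in the sense that $F(\varphi)=\int\bar v\cdot\nabla_\cL\varphi$ for some $v\in C(U,\C^n)$ and all $\varphi\in\D(U)$. It is an \emph{$\cL$-charge} in $U$ if to each compact $K\subset U$ and each $\eps>0$ there corresponds $\theta>0$ with
$$
|F(\varphi)|\leq\theta\|\varphi\|_1+\eps\|\nabla_\cL\varphi\|_1,\qquad\varphi\in\D_K(U).
$$
Fluxes are always charges. L.~Moonens and T.~Picon obtained the following converse.

\begin{Theorem}[{\cite[Theorem 1.2]{MP1}}]\label{thm.MP}
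If $n\geq2$ and the system $\cL$ is linearly independent and elliptic, then each point of $\Omega$ has a neighborhood in which every $\cL$-charge is an $\cL$-flux.
\end{Theorem}

The same authors considered elliptic and canceling operators of higher order in \cite{MP2}, and suggested there that cancellation might be unnecessary. For elliptic systems on smooth domains, global solutions in $W_0^{1,N}\cap L^\infty$ are studied by Bousquet, Moonens, Picon and Russ \cite{BMPR}. Charges and continuous primitives have also been investigated in Carnot groups and contact manifolds \cite{BFP,BM,JP}.

We ask for which systems and which open sets the conclusion of Theorem~\ref{thm.MP} is true. The answer involves two conditions on the pair $(\cL,U)$.
\begin{itemize}
\item[(E)] For each compact $K\subset U$ and each $\eps>0$ there is $\delta>0$ such that
$$\int_S|\varphi|\leq\eps\|\nabla_\cL\varphi\|_1\qquad\text{whenever }\varphi\in\D_K(U)\text{ and }|S|\leq\delta.$$
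\item[(C)] For each compact $K\subset U$ there is a compact $K'\subset U$ containing the support of every $g\in L^1_c(U)$ for which $\nabla_\cL g$ is a measure supported in $K$.
\end{itemize}
Condition (E) asks for some gain of integrability, however small. Condition (C) is a form of Malgrange's convexity for supports \cite{Mal}. Our main result makes no assumption on the system.

\begin{Theorem}\label{thm.main}
Let $\cL$ be any system of smooth complex vector fields in $\Omega$, let $U\subseteq\Omega$ be open and let $x_0\in\Omega$.
\begin{enumerate}
\item[(a)] Every $\cL$-charge in $U$ is an $\cL$-flux in $U$ if and only if \textup{(E)} and \textup{(C)} hold in $U$.
\item[(b)] Every $\cL$-charge in $U$ is an $\cL$-flux in each open $V\subset\subset U$ if and only if \textup{(E)} holds in $U$.
\item[(c)] Every $\cL$-charge defined near $x_0$ is an $\cL$-flux in some neighborhood of $x_0$ if and only if \textup{(E)} holds in some neighborhood of $x_0$.
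\end{enumerate}
\end{Theorem}

For large classes of systems the criterion becomes geometric. Let $X_1,\dots,X_{2n}$ be the real and imaginary parts of the $L_j$. We say that $\cL$ satisfies \emph{H\"ormander's condition} if the $X_k$ and their iterated brackets span $\R^N$ at every point. We call $\cL$ \emph{balanced} if $\sum_j[\bar L_j,L_j]$ is a linear combination of the $X_k$ with smooth coefficients; this is a version of the essential pseudoconcavity of C.~D.~Hill and M.~Nacinovich \cite{HN1}. Real systems are balanced. Elliptic systems are balanced and satisfy H\"ormander's condition, since their $X_k$ already span $\R^N$. Finally, if $G\subset\subset\Omega$ is a smooth open set with unit normal $\mathbf n$, we put
$$P_\cL(G):=\int_{\partial G}\Big(\sum_j|L_j\cdot\mathbf n|^2\Big)^{1/2}d\mathcal H^{N-1}.$$

\begin{Theorem}\label{thm.geom}
Let $U\subseteq\Omega$ be an arbitrary open set.
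\begin{enumerate}
\item[(a)] If $\cL$ is balanced and satisfies H\"ormander's condition in $U$, in particular if it is elliptic, then every $\cL$-charge in $U$ is an $\cL$-flux in $U$.
\item[(b)] If $\cL$ is balanced and has analytic coefficients, this conclusion holds if and only if H\"ormander's condition is satisfied in $U$.
\item[(c)] If $\cL$ has smooth real coefficients, it holds if and only if, for each compact $K\subset U$ and each $\eps>0$, one has $|G|\leq\eps P_\cL(G)$ for all smooth open sets $G\subset K$ of sufficiently small measure.
\end{enumerate}
\end{Theorem}

Thus Theorem~\ref{thm.MP} is global, does not need linear independence, and extends well beyond ellipticity. In all these cases (C) follows from (E), and one might hope that this is always so. It is not.

\begin{Theorem}\label{thm.cex}
There are a system $\cL$ of smooth complex vector fields in $\R^4$, an open set $U$ in which \textup{(E)} holds, and a function $F\in C^\infty(U)$ for which \eqref{eq.main} has no continuous solution in $U$.
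\end{Theorem}

The proof of Theorem~\ref{thm.main} applies to any operator $A=\sum_{|\alpha|\leq\nu}a_\alpha(x)\partial^\alpha$ of order $\nu\geq1$ with smooth matrix coefficients, mapping $\C^d$-valued functions to $\C^n$-valued ones. Put $J\varphi:=(\partial^\alpha\varphi)_{|\alpha|\leq\nu-1}$. We define $A$-fluxes, $A$-charges, (E) and (C) as above, with $A\varphi$, $|J\varphi|$ and $W^{\nu-1,1}_c$ in place of $\nabla_\cL\varphi$, $|\varphi|$ and $L^1_c$. These are the charges of \cite{MP2}. The operator is \emph{elliptic} if its principal symbol is injective at every real $\xi\neq0$.

\begin{Theorem}\label{thm.op}
Theorem~\ref{thm.main} holds for every such operator $A$. Moreover:
\begin{enumerate}
\item[(a)] if $A$ is elliptic, canceling or not, then \textup{(E)} holds near each point;
\item[(b)] if $A$ is elliptic with analytic coefficients, then $A$-charges and $A$-fluxes coincide in every open set;
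\item[(c)] if $A$ has constant coefficients and is not elliptic, they coincide in no nonempty open set.
\end{enumerate}
\end{Theorem}

Section~\ref{sec.E} gives sufficient and necessary conditions for (E) and (C). Sections~\ref{sec.BV} and~\ref{sec.ch} deal with functions of bounded $A$-variation and with the action of charges on them. Theorems~\ref{thm.main}, \ref{thm.geom} and~\ref{thm.op} are proved in Section~\ref{sec.proof}. We use duality, as in \cite{DP,MP1}; the point is that weak compactness in $L^1$ can replace both the Sobolev inequality and the Rellich theorem, and is also necessary. Theorem~\ref{thm.cex} is proved in Section~\ref{sec.cex}. The Appendix shows that for elliptic operators with smooth coefficients, (C) may fail in every neighborhood of a point.

\medskip
\noindent\textbf{Notations.} We write $\D_K(U)$ for the test functions supported in $K$, scalar or vector valued according to the context, and a subscript $c$ indicates compact support. Finite-dimensional spaces carry their Euclidean norm. The Lebesgue measure of a measurable set $S$ is $|S|$, and the total variation of a measure $\mu$ is $\|\mu\|$. We abbreviate
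$$[\varphi]:=\|J\varphi\|_1+\|A\varphi\|_1.$$
Systems of vector fields correspond to $A=\nabla_\cL$ and $J\varphi=\varphi$.

\section{Equi-integrability and unique continuation}\label{sec.E}

\subsection{General facts}
We shall use three auxiliary properties of $A$ in $U$.
\begin{itemize}
\item[(E$_0$)] For each compact $K\subset U$, the set $\{J\varphi:\varphi\in\D_K(U),\ [\varphi]\leq1\}$ is equi-integrable.
\item[(R)] The same sets are relatively compact in $L^1$.
\item[(UC)] If $V\subseteq U$ is open and connected, and $g\in L^1_{loc}(V)$ solves $Ag=0$ and vanishes in a nonempty open set, then $g=0$.
\end{itemize}
Clearly (R) implies (E$_0$). Both are local properties, since $[\chi\varphi]\leq C_\chi[\varphi]$ for a cutoff function $\chi$. Cutting $K$ into finitely many sets of small measure, we see that (E) is equivalent to (E$_0$) together with the inequalities
\begin{equation}\label{eq.P}
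\|J\varphi\|_1\leq C_K\|A\varphi\|_1,\qquad\varphi\in\D_K(U).
\end{equation}

\begin{Lemma}\label{lem.gen}
\textup{(i)} If \textup{(E$_0$)} holds near $x_0$, then \textup{(E)} holds in a ball centered at $x_0$.

\textup{(ii)} \textup{(UC)} implies \textup{(C)}.

\textup{(iii)} \textup{(R)} and \textup{(UC)} together imply \textup{(E)}.
\end{Lemma}

\begin{proof}
(i) If $\varphi$ is supported in a small enough ball, (E$_0$) gives $\|J\varphi\|_1\leq\frac12[\varphi]$, whence \eqref{eq.P}.

(ii) Let $K_1\subset U$ be a compact neighborhood of $K$. A component of $U\setminus K$ which is relatively compact in $U$ has a nonempty boundary contained in $K$. So it either lies in $K_1$ or meets $\partial K_1$, and only finitely many components meet $\partial K_1$. Hence $K$ and all these relatively compact components lie in one compact set $K'\subset U$. If $g$ has compact support and $Ag=0$ outside $K$, any other component meets $U\setminus\supp g$, so that $g$ vanishes on it by (UC).

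(iii) If \eqref{eq.P} fails, there are $\varphi_i\in\D_K(U)$ with $\|J\varphi_i\|_1=1$ and $\|A\varphi_i\|_1\to0$. By (R) a subsequence converges to a nonzero compactly supported solution of $Ag=0$. This contradicts (UC).
\end{proof}

\begin{Lemma}\label{lem.ell}
Elliptic operators satisfy \textup{(R)}.
\end{Lemma}

\begin{proof}
A properly supported parametrix of $A^*A$ gives $J\varphi=T_1A\varphi+T_2\varphi$, where $T_1,T_2$ are pseudodifferential operators of order at most $-1$. Their kernels are smooth off the diagonal and are $O(|x-y|^{1/2-N})$ on $K\times K$. As operators on $L^1(K)$ they are therefore norm limits of operators with smooth kernels, hence compact.
\end{proof}

\begin{Lemma}\label{lem.tangent}
If $X_1,\dots,X_{2n}$ are tangent to a nonempty submanifold of $U$ of codimension $c\geq1$, then $\nabla_\cL$ does not satisfy \textup{(E$_0$)} in $U$.
\end{Lemma}

\begin{proof}
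Take local coordinates in which the submanifold is $\{x''=0\}$, $x''\in\R^c$. The coefficients of $\partial_{x''}$ in $L_j$ are $O(|x''|)$. For bump functions $\chi,\psi$, the functions $\varphi_\delta=\delta^{-c}\chi(x')\psi(x''/\delta)$ thus satisfy $[\varphi_\delta]=O(1)$. Their $L^1$ norms stay away from zero, while $|\supp\varphi_\delta|\to0$.
\end{proof}

\subsection{Balanced systems}
Suppose that the brackets of length at most $r$ of the $X_k$ span $\R^N$ everywhere, and put $P:=\sum_kX_k^2$. We need the following result of Rothschild and Stein \cite[\S\S16--17]{RS}: \emph{if $1<q<\infty$ and $w,Pw\in L^q_{loc}$, then $w$ and the $X_kw$ belong locally to the Bessel potential space $H^{1/r,q}$.} Applying it repeatedly with Sobolev's embedding, one gets
\begin{equation}\label{eq.RS}
w\in L^2_{loc},\quad Pw\in L^\infty_{loc}\quad\Longrightarrow\quad X_kw\in C^{0,1/(2r)}_{loc}.
\end{equation}
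The unique continuation part of the next statement, and the use of a real second order operator annihilating the solutions, come from the work of Hill and Nacinovich on almost CR manifolds \cite{HN1,HN2}. We give a proof which allows variable rank.

\begin{Proposition}\label{prop.bal}
A balanced system satisfying H\"ormander's condition has properties \textup{(R)} and \textup{(UC)}.
\end{Proposition}

\begin{proof}
The field $\sum_j[\bar L_j,L_j]$ is purely imaginary, so it can be written $\sum_j(a_jL_j-\bar a_j\bar L_j)$ with $a_j$ smooth. This says that
$$Q:=\sum_j(\bar L_j-a_j)L_j$$
is a real operator. Hence $Q=\frac12(Q+\bar Q)=P+X_0$, where $X_0$ is a real combination of the $X_k$ with smooth coefficients.

\emph{Proof of} (R). We may work in a small ball $V$, in which one of the $X_k$ does not vanish. Integration by parts and Poincar\'e's inequality along that field give, for $\varphi\in\D(V)$,
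$$-\re\int\bar\varphi\,P^*\varphi\geq\tfrac12\sum_k\|X_k\varphi\|_2^2-C\|\varphi\|_2^2\geq\|\varphi\|_2^2.$$
So there is a bounded linear map $h\mapsto w_h$ of $L^2(V)$ with $Pw_h=h$. Fix a compact $K\subset V$. By \eqref{eq.RS}, the closed graph theorem and Ascoli's theorem, the functions $X_kw_h$ with $\|h\|_\infty\leq1$ form a relatively compact subset of $C(K)$. For $\varphi\in\D_K(V)$, the identity $P=Q-X_0$ gives
$$\int h\bar\varphi=-\sum_j\int L_jw_h\;\overline{(L_j+\diver L_j+\bar a_j)\varphi}-\int X_0w_h\,\bar\varphi.$$
Given $\varphi_i\in\D_K(V)$ with $[\varphi_i]\leq1$, extract a subsequence along which $\varphi_i$ and $\nabla_\cL\varphi_i$ converge weakly$^*$ as measures. This convergence is uniform on compact subsets of $C(K)$. Hence $\int h\bar\varphi_i$ converges uniformly for $\|h\|_\infty\leq1$, which means that $(\varphi_i)$ is a Cauchy sequence in $L^1$.

\emph{Proof of} (UC). Let $\nabla_\cL g=0$ in a connected open set $V$. Then $Qg=0$, so $g$ is smooth by H\"ormander's theorem \cite{Ho}. Where $g\neq0$, local branches of $\log g$ are annihilated by the $L_j$; since $Q$ is real, $Q\log|g|=0$ there.

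Suppose a closed ball $\bar B(y,\rho)\subset V$ meets $\supp g$ only at a boundary point $x_1$. We claim that $X_k(x_1)\cdot(x_1-y)=0$ for all $k$. If not, for large $\kappa$ the function $\phi(x)=e^{-\kappa|x-y|^2}-e^{-\kappa\rho^2}$ satisfies $Q\phi>0$ on a small closed ball $D$ centered at $x_1$. We have $\phi\leq-2c<0$ on $\partial D\cap\supp g$, while $D$ contains points where $g\neq0$ and $\phi>-c$. For large $\tau$, the function $|g|e^{\tau\phi}$ thus attains a positive maximum inside $D$. At that point $0\geq Q(\log|g|+\tau\phi)=\tau Q\phi>0$, which is absurd.

By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bony}, a closed set is invariant under the flow of a smooth field orthogonal to all its exterior normals. So $\supp g$ is invariant under the flows of the $X_k$. By Chow's theorem it is empty or equal to $V$.
\end{proof}

\begin{Remark}
H\"ormander's condition alone is not enough. Mizohata's field $L=\partial_t-it\partial_x$ satisfies it and annihilates $Z=x+it^2/2$. If $\chi$ has small support and equals $1$ near the origin, the functions $\chi e^{\lambda(iZ-Z^2)}$ violate \eqref{eq.P} as $\lambda\to\infty$.
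\end{Remark}

\subsection{Real systems}

\begin{Proposition}\label{prop.real}
If $\cL$ is real, then \textup{(E$_0$)} implies \textup{(E)} and \textup{(C)}.
\end{Proposition}

\begin{proof}
A solution of $\nabla_\cL g=0$ in $V$ is invariant under the local flows of the $L_j$, so its support is a union of orbits of $\cL$ in $V$. By Sussmann's theorem \cite{Su}, orbits are immersed submanifolds to which the $L_j$ are tangent. They are open by Lemma~\ref{lem.tangent}. Thus $\supp g$ is open and closed in $V$, which gives (UC), and (C) by Lemma~\ref{lem.gen}.

If \eqref{eq.P} fails, take $\varphi_i\in\D_K(U)$ with $\|\varphi_i\|_1=1$ and $\|\nabla_\cL\varphi_i\|_1\to0$. By (E$_0$) and the Dunford--Pettis theorem, a subsequence of $(|\varphi_i|)$ converges weakly in $L^1$ to some $g$ supported in $K$, with $\int g=1$. As the fields are real, $|\nabla_\cL|\varphi_i||\leq|\nabla_\cL\varphi_i|$ almost everywhere. Hence $\nabla_\cL g=0$, contradicting (UC).
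\end{proof}

\begin{Example}
Let $\cL=\{\partial_1,a(x_1)\partial_2\}$ in $\R^2$, where $a$ is real, smooth and vanishes on no interval. Divide the $x_1$-axis into intervals $I$ of length $\eps$, and choose in each a compact interval $I'$ where $a\neq0$. For $x_1\in I$,
$$|\varphi(x)|\leq\frac1{|I'|}\int_{I'\times\R}|\partial_2\varphi|+\int_I|\partial_1\varphi(t,x_2)|\,dt.$$
It follows that $\int_S|\varphi|\leq(C_{K,\eps}|S|+\eps)\|\nabla_\cL\varphi\|_1$ on $\D_K$. So (E) and (C) hold in every open set, although H\"ormander's condition may fail on a set of positive measure.
\end{Example}

\section{Functions of bounded $A$-variation}\label{sec.BV}

\begin{Definition}
Following \cite{MP1,MP2}, we let $BV_{A,c}(U)$ be the space of those $g\in W^{\nu-1,1}_c(U)$ for which the distribution $Ag$ is a finite measure. Its elements supported in $K$ form the subspace $BV_{A,K}(U)$.
\end{Definition}

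Let $g^\sigma:=\zeta_\sigma*g$ be the standard mollifications of $g$.

\begin{Lemma}\label{lem.approx}
If $g\in BV_{A,c}(U)$ then, as $\sigma\to0$, we have $Jg^\sigma\to Jg$ in $L^1$, $Ag^\sigma\to Ag$ weakly$^*$ as measures, and $\limsup\|Ag^\sigma\|_1\leq\|Ag\|$.
\end{Lemma}

\begin{proof}
Friedrichs' lemma (see \cite[Lemma A.3]{GN}) states that $a\,\partial_i(\zeta_\sigma*h)-\zeta_\sigma*(a\,\partial_ih)\to0$ in $L^1$ when $a$ is smooth and $h\in L^1_c$. Applied to the components of $Jg$, it gives $Ag^\sigma-\zeta_\sigma*Ag\to0$ in $L^1$. The assertions follow.
\end{proof}

\begin{Proposition}\label{prop.weak}
Assume \textup{(E)}. If $g_i\in BV_{A,K}(U)$ and $\sup_i\|Ag_i\|<\infty$, there is $g\in BV_{A,K}(U)$ such that, along a subsequence, $Jg_i\to Jg$ weakly in $L^1$ and $Ag_i\to Ag$ weakly$^*$.
\end{Proposition}

\begin{proof}
Apply (E) and \eqref{eq.P} on a compact neighborhood of $K$. By Lemma~\ref{lem.approx} both inequalities pass to $BV_{A,K}(U)$. So $(Jg_i)$ is bounded and equi-integrable, and has a weakly convergent subsequence by the Dunford--Pettis theorem. The limits are identified in the sense of distributions.
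\end{proof}

\section{$A$-charges and their extensions to $BV_{A,c}$}\label{sec.ch}

\begin{Proposition}\label{prop.ext}
Let $F$ be an $A$-charge in $U$. The formula $F(g):=\lim_{\sigma\to0}F(g^\sigma)$ extends $F$ linearly to $BV_{A,c}(U)$. If $g_i,g\in BV_{A,K}(U)$, $\sup_i\|Ag_i\|<\infty$ and $Jg_i\to Jg$ weakly in $L^1$, then $F(g_i)\to F(g)$.
\end{Proposition}

\begin{proof}
Use the charge inequality on a compact neighborhood of $K$. By Lemma~\ref{lem.approx}, the numbers $F(g^\sigma)$ satisfy Cauchy's criterion, and their limit obeys
$$|F(g)|\leq\theta(K,\eps)\|Jg\|_1+\eps\|Ag\|,\qquad g\in BV_{A,K}(U).$$
This proves the last assertion when $Jg_i\to Jg$ in norm. Suppose it fails for a weakly convergent sequence. After extracting a subsequence and multiplying $F$ by a constant, we have $\re F(g_i-g)\geq1$ for all $i$. By Mazur's lemma there are convex combinations $h_l$ of the $g_i$ with $Jh_l\to Jg$ in norm. Since $\sup_l\|Ah_l\|<\infty$ and $\re F(h_l-g)\geq1$, we reach a contradiction.
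\end{proof}

\begin{Example}\label{ex.flux}
For $v\in C(U,\C^n)$, let $\Gamma(v)(\varphi):=\int\bar v\cdot A\varphi$. Choose a smooth $w$ with $|v-w|\leq\eps$ on $K$. Then $|\Gamma(v)(\varphi)|\leq\sup_K|A^*w|\,\|\varphi\|_1+\eps\|A\varphi\|_1$ on $\D_K(U)$, so fluxes are charges. By Lemma~\ref{lem.approx} the extension is $\Gamma(v)(g)=\int\bar v\cdot d[Ag]$.
\end{Example}

\begin{Example}
If $f=(f_\alpha)_{|\alpha|\leq\nu-1}$ is locally bounded, then $\Lambda(f)(\varphi):=\int\bar f\cdot J\varphi$ is obviously a charge, and its extension is given by the same formula. In particular smooth functions are charges.
\end{Example}

\section{Towards Theorem~\ref{thm.main}}\label{sec.proof}

We work with a general operator $A$.

\subsection{Necessity}

\begin{Lemma}\label{lem.necE}
If $\Lambda(f)$ is a flux in $U$ for every $f\in L^\infty(U)$, then \textup{(E)} holds in $U$.
\end{Lemma}

\begin{proof}
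Let $\varphi_i\in\D_K(U)$ with $\|A\varphi_i\|_1\leq1$. Pass to a subsequence along which the measures $A\varphi_i$ converge weakly$^*$. For each $f\in L^\infty(U)$ there is a continuous $v$ with $\int\bar f\cdot J\varphi_i=\int\bar v\cdot A\varphi_i$, and the right side converges. As $L^1$ is weakly sequentially complete, $(J\varphi_i)$ converges weakly. So $\{J\varphi:\varphi\in\D_K(U),\ \|A\varphi\|_1\leq1\}$ is relatively weakly sequentially compact in $L^1$. By the Dunford--Pettis theorem it is equi-integrable, and (E) follows by homogeneity.
\end{proof}

The next argument is Malgrange's \cite{Mal}.

\begin{Lemma}\label{lem.necC}
If \textup{(C)} fails in $U$, some $f\in C^\infty(U,\C^d)$ is not a flux in $U$.
\end{Lemma}

\begin{proof}
Let (C) fail for $K$, and let $(K_i)$ be a compact exhaustion of $U$. Choose inductively $g_i\in BV_{A,c}(U)$ with $\supp Ag_i\subseteq K$ and $\|Ag_i\|\leq1$, and a ball $B_i\subset U$ on which $g_i\not\equiv0$, disjoint from $K_i$ and from $\supp g_l$ for $l<i$. Then choose inductively $f_i\in\D(B_i)$ with $|\sum_{l\leq i}\int\bar f_l\cdot g_i|\geq i$. The sum $f=\sum_if_i$ is locally finite, and $|\int\bar f\cdot g_i|\geq i$ for all $i$. If $f$ were the flux $\Gamma(v)$, Example~\ref{ex.flux} would bound these integrals by $\sup_K|v|$.
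\end{proof}

\subsection{Sufficiency}
The dual of the separable Fr\'echet space $C(U,\C^n)$ consists of the compactly supported $\C^n$-valued measures. The polars of its basic neighborhoods of $0$ are the sets
$$\mathcal M(K,c):=\{\mu:\supp\mu\subseteq K,\ \|\mu\|\leq c\},$$
which are weakly$^*$ compact and metrizable. By the Krein--\v Smulian theorem \cite[IV.6.4]{Sch}, a linear subspace of the dual is weakly$^*$ closed as soon as its intersection with each $\mathcal M(K,c)$ is.

\begin{Proposition}\label{prop.suff}
Assume \textup{(E)} in $U$, and let $F$ be a charge in $U$. Then $F$ is a flux in each open $V\subset\subset U$. If \textup{(C)} holds too, $F$ is a flux in $U$.
\end{Proposition}

\begin{proof}
Put $\mathcal Z:=BV_{A,\bar V}(U)$ in the first case and $\mathcal Z:=BV_{A,c}(U)$ in the second. We claim that
$$\mathcal Y:=\{Ag:g\in\mathcal Z,\ F(g)=0\}$$
is weakly$^*$ closed. Let $g_i\in\mathcal Z$ satisfy $F(g_i)=0$, $Ag_i\in\mathcal M(K,c)$ and $Ag_i\to\mu$ weakly$^*$. The $g_i$ are supported in a fixed compact set: $\bar V$ in the first case, and the set $K'$ given by (C) in the second. Proposition~\ref{prop.weak} yields $g\in\mathcal Z$ with $Ag=\mu$ and $Jg_i\to Jg$ weakly along a subsequence. Proposition~\ref{prop.ext} gives $F(g)=0$. So $\mu\in\mathcal Y$, and the claim follows.

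If $F$ vanishes on $\mathcal Z$, take $v=0$. Otherwise choose $g_0\in\mathcal Z$ with $F(g_0)=1$. By \eqref{eq.P} and Lemma~\ref{lem.approx}, $A$ is injective on $\mathcal Z$, so $Ag_0\notin\mathcal Y$. The Hahn--Banach theorem for the weak$^*$ topology provides $v\in C(U,\C^n)$ such that $\mu\mapsto\int\bar v\cdot d\mu$ vanishes on $\mathcal Y$ and equals $1$ at $Ag_0$. For $g\in\mathcal Z$ we have $A(g-F(g)g_0)\in\mathcal Y$, that is, $\Gamma(v)(g)=F(g)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm.main}, for a general operator $A$]
Sufficiency in (a), (b) and (c) follows from Proposition~\ref{prop.suff}, since (E) passes to open subsets. Necessity in (a) follows from Lemmas~\ref{lem.necE} and~\ref{lem.necC}. For (b), apply Lemma~\ref{lem.necE} in each $V\subset\subset U$.

For (c), let $B_k\subset\Omega$ be balls shrinking to $x_0$. The pairs $(f,v)$ with $f\in L^\infty(\Omega)$, $v$ bounded and continuous in $B_k$, and $\Lambda(f)=\Gamma(v)$ in $B_k$, form a Banach space. By hypothesis, the images of these spaces under $(f,v)\mapsto f$ cover $L^\infty(\Omega)$. By Baire's theorem one image is not meager, so it equals $L^\infty(\Omega)$ by the open mapping theorem. Lemma~\ref{lem.necE} applies in the corresponding ball.
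\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.geom}]
Part (a) follows from Proposition~\ref{prop.bal}, Lemma~\ref{lem.gen} and Theorem~\ref{thm.main}.

For analytic fields, Nagano's theorem \cite{Na} gives through each point a submanifold to which the $X_k$ are tangent, and whose dimension is the rank of their Lie algebra at that point. If H\"ormander's condition fails, Lemma~\ref{lem.tangent} therefore shows that (E) fails. This proves (b).

For (c), assume first (E). By Lemma~\ref{lem.approx} we may apply it to the indicator function $\mathbf 1_G$, with $S=G$. Since $\|\nabla_\cL\mathbf 1_G\|=P_\cL(G)$, this gives the isoperimetric condition. Conversely, assume $|G|\leq\eps P_\cL(G)$ for smooth $G\subset K$ with $|G|\leq\delta$, and let $\varphi\in\D_K(U)$ with $[\varphi]\leq1$. For $t\geq1/\delta$ the set $G_t=\{|\varphi|>t\}$ has measure at most $\delta$, and it is smooth for almost every $t$ by Sard's theorem. The coarea formula gives
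$$\int_S|\varphi|\leq\frac{|S|}\delta+\int_{1/\delta}^\infty|G_t|\,dt\leq\frac{|S|}\delta+\eps\int\big|\nabla_\cL|\varphi|\big|\leq\frac{|S|}\delta+\eps.$$
So (E$_0$) holds, and we conclude by Proposition~\ref{prop.real} and Theorem~\ref{thm.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.op}]
The first assertion was proved above. Part (a) follows from Lemmas~\ref{lem.ell} and~\ref{lem.gen}. In (b), solutions of $Ag=0$ solve the analytic elliptic system $A^*Ag=0$, so they are analytic. Hence (UC) holds, and the same lemmas give (E) and (C).

In (c) we may assume $0\in U$. Choose $\xi\neq0$ and $e\neq0$ in the kernel of the principal symbol at $\xi$. For bump functions $\chi,\psi$ equal to $1$ near $0$, put $\varphi_\delta(x)=\delta^{\nu-2}\chi(x)\psi(\xi\cdot x/\delta)e$. The term of order $\delta^{-2}$ in $A\varphi_\delta$ vanishes and $|\supp\varphi_\delta|=O(\delta)$, so $[\varphi_\delta]=O(1)$. Since $\|J\varphi_\delta\|_1$ stays away from zero, (E) fails.
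\end{proof}

\begin{Remark}
In the arXiv version of \cite{MP1}, the role of (C) is played by the inclusion $\supp g\subseteq\supp\nabla_\cL g$, which fails for the indicator function of a ball. Unique continuation supplies what is needed, and we have not used Theorem~\ref{thm.MP}.
\end{Remark}

\section{Equi-integrability does not imply convexity}\label{sec.cex}

We prove Theorem~\ref{thm.cex}. The system will have solutions supported in thin slabs. They are obtained by passing from one exponential to the next, as in the non-uniqueness examples of Cohen \cite{Co} and Pli\'s \cite{Pl}. The difficulty is to preserve (E). In this section, constants implied by $\lesssim$ do not depend on $j$, $k$ or $\varphi$.

\subsection{The system}
Write points of $\R^4$ as $(t,z)$ with $z=(s,x_0,x_1)$, and let $x_k$ mean $x_0$ or $x_1$ according to the parity of $k$. Put
$$M_k=2^{k^2},\qquad\lambda_k=M_k^4,\qquad\eta_k=e^{-M_k/2}.$$
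Let $\omega$ be the smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\omega'(\tau)=c\exp(-(\tau(1-\tau))^{-1/2})$ on $(0,1)$. Integrating over the middle third of the interval between $\tau$ and $\tau'$, we get
\begin{equation}\label{eq.omega}
\log\frac1{|\omega(\tau)-\omega(\tau')|}\lesssim|\tau-\tau'|^{-1/2},\qquad\tau\neq\tau'\text{ in }[0,1].
\end{equation}

For $j\geq4$ let $T_j=(2^{2-j},2^{3-j})$. Starting from its midpoint, divide each half of $T_j$ into consecutive closed intervals of lengths $2^{-k}$, $k=j,j+1,\dots$. We call them \emph{blocks of type $(j,k)$}. On each block, let $\tau\in[0,4]$ be the affine parameter increasing away from the midpoint of $T_j$, and set
$$u_j=\Big(\prod_{j\leq l<k}\eta_l\Big)e^{\lambda_js}\big(\alpha e^{i\lambda_kx_k}+\beta e^{i\lambda_{k+1}x_{k+1}}\big),$$
$$\alpha=e^{-M_k\omega(\tau-2)}\big(1-\omega(\tau-3)\big),\qquad\beta=\eta_k\,\omega(\tau-1).$$
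Set $u_j=0$ for $t\notin T_j$. The pieces match smoothly, and $\eta_{k-1}$ decays faster than any negative power of $M_{k+1}$. So $u_j\in C^\infty(\R^4)$ and $\supp u_j=\bar T_j\times\R^3$. On a block, the real fields
$$Y_1=\lambda_j^{-1}\partial_s,\qquad Y_2=\lambda_k^{-1}\partial_{x_k}+\lambda_{k+1}^{-1}\partial_{x_{k+1}}$$
satisfy $Y_1u_j=u_j$ and $Y_2u_j=iu_j$.

Define $L_0=\partial_t+a\cdot\nabla_z$, where $a=0$ outside the blocks and, on a block,
$$a\cdot\nabla_z=\begin{cases}0,&\tau\in[0,1],\\
-(\re\rho)Y_1-(\im\rho)Y_2,&\tau\in[1,2]\cup[3,4],\\
-iB'(t)\partial_{x_k},&\tau\in[2,3].\end{cases}$$
Here $\rho=\partial_tu_j/u_j$ and $B=M_k^{-3}\omega(\tau-2)$. Since $\alpha=e^{-\lambda_kB}$ for $\tau\in[2,3]$, we have $L_0u_j=0$. With $\vartheta=\lambda_{k+1}x_{k+1}-\lambda_kx_k$, the function $\rho$ equals
$$\partial_t\log\big(1+\eta_k\omega(\tau-1)e^{i\vartheta}\big)\quad\text{and}\quad\partial_t\log\big(1+\eta_k(1-\omega(\tau-3))e^{-i\vartheta}\big)$$
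on $[1,2]$ and $[3,4]$ respectively. Hence $a$ is flat at integer values of $\tau$, and its derivatives of order $p\geq0$ on the block are at most $C_p2^{(p+1)k}M_k^{-3}$. So $a$ is smooth in $\R^4$, and
\begin{equation}\label{eq.a}
|a|+|\nabla_za|\lesssim M_k^{-2}\ \text{ on the block},\qquad|a|\lesssim2^k\eta_k\ \text{ for }\tau\notin[2,3].
\end{equation}

Next put $\gamma=M_k^{-1}|\frac d{dt}\omega(\tau)|$ on each block. This function is supported where $\tau\in[0,1]$ and has integral $M_k^{-1}$. The fields
$$L_1=\gamma\,\partial_{x_{k+1}},\qquad L_2=\gamma\,(\partial_s+i\kappa\,\partial_{x_k}),\qquad\kappa=\lambda_j/\lambda_k\leq1,$$
extended by zero, are smooth in $\R^4$ and annihilate $u_j$.

We complete the system $\cL$ with ten more fields. Four are $b_0(t)\partial_p$, $p\in\{t,s,x_0,x_1\}$, where $b_0$ is smooth and vanishes exactly on $[0,\frac12]$. The other six, indexed by pairs of variables $p,q$, equal
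$$b(t)e^{-\lambda_js}\big((\partial_pu_j)\partial_q-(\partial_qu_j)\partial_p\big)\quad\text{on }T_j\times\R^3,$$
and vanish outside these slabs. Here $b$ is positive on $\bigcup_jT_j$. We take for it a sum of bump functions, each compactly supported in some $T_j$, with coefficients so small that the six fields are smooth in $\R^4$. Then
\begin{equation}\label{eq.sol}
\nabla_\cL u_j=0\quad\text{in }\R^4,\text{ for all }j.
\end{equation}

Let $\Sigma=\{0,\frac12,\frac14,\frac18,\dots\}$. We claim that \emph{$\cL$ is elliptic where $t\notin\Sigma$}. This is clear for $t\notin[0,\frac12]$. For $t\in T_j$, a real covector $\xi$ annihilating the last six fields satisfies $\xi\wedge du_j=0$, so it suffices to see that $du_j$ has real rank $2$. Where $u_j\neq0$, use $Y_1$ and $Y_2$. Where $u_j=0$ we have $\alpha=\beta$, which forces $2<\tau<3$. There $\partial_{x_k}u_j\neq0$ and $\partial_tu_j=iB'\partial_{x_k}u_j$ with $B'\neq0$. This proves the claim.

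\subsection{The estimate}

\begin{Lemma}\label{lem.key}
Let $\varphi\in\D(B(0,1))$ with $[\varphi]\leq1$. Write $\varphi(t)=\varphi(t,\cdot)$ and $m(t)=\|\varphi(t)\|_{L^1(\R^3)}$. Then $\int_Im\lesssim k^22^{-k}$ for each block $I$ of type $(j,k)$.
\end{Lemma}

\begin{proof}
Fix one half of $T_j$, with blocks $I_k$, $k\geq j$. Put
$$e_k=\int_{I_k\times\R^3}\big(|\varphi|+|\nabla_\cL\varphi|\big),\qquad e_{j-1}=0,$$
so that $\sum_ke_k\leq1$. Let $D_k$ be the part of $I_k$ where $\tau\in[2,3]$. Let $R_k$ be the closed interval between $D_{k-1}$ and $D_k$, with $R_j$ starting at the midpoint of $T_j$. The field $L_0$ is real for $t\in R_k$.

\emph{Step 1: a regular slice in each block.} Averaging against $\gamma\,dt$, we find $t_k\in I_k\cap R_k$ such that $f_k:=\varphi(t_k)$ satisfies
\begin{equation}\label{eq.slice}
\|\partial_{x_{k+1}}f_k\|_1+\|(\partial_s+i\kappa\partial_{x_k})f_k\|_1\lesssim M_ke_k.
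\end{equation}
In the plane of $w=(s,x_k)$, the operator $\partial_s+i\kappa\partial_{x_k}$ has the fundamental solution $E(w)=\frac1{2\pi(\kappa s+ix_k)}$, and
$$|E(w+h)-E(w)|\leq\frac{|h|}{\kappa^2|w||w+h|}.$$
The integral of this over a fixed disc is $\lesssim\kappa^{-2}|h|^{1/2}$. With \eqref{eq.slice} we obtain, for $h\in\R^3$ with $|h|\lesssim1$,
\begin{equation}\label{eq.transl}
\|f_k(\cdot+h)-f_k\|_1\lesssim\kappa^{-2}M_k|h|^{1/2}e_k.
\end{equation}

\emph{Step 2: the first slice.} Let $\Pi$ be mollification in $z$ at scale $M_j^{-2}$. For $k=j$ we have $\kappa=1$, so \eqref{eq.transl} gives $\|f_j-\Pi f_j\|_1\lesssim1$. All the blocks meeting $(-\infty,t_j]$ have second index at least $j$. Writing $a\cdot\nabla_z\varphi=\diver_z(a\varphi)-\varphi\diver_za$ and using \eqref{eq.a}, we get for $t\leq t_j$
$$\|\partial_t\Pi\varphi(t)\|_1\lesssim\|L_0\varphi(t)\|_1+m(t).$$
Integration in $t$ yields $\|\Pi f_j\|_1\lesssim1$. Hence $\|f_j\|_1\lesssim1$.

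\emph{Step 3: transport along $R_k$.} For $t\in R_k$, let $\Psi$ be the flow of the real field $a$ from time $t$ to time $t_k$. By \eqref{eq.a} its Jacobian is comparable to $1$, and $|\Psi(z)-z|\leq d$ with $d=C\eta_{k-1}$. Integration along the flow gives $\|\varphi(t)-f_k\circ\Psi\|_1\lesssim e_{k-1}+e_k$. Next compare both $f_k(\Psi(z))$ and $f_k(z)$ with the mean of $f_k$ on $B(z,d)\subseteq B(\Psi(z),2d)$. By \eqref{eq.transl} and $\kappa^{-2}\leq M_k^8$, this gives
$$\|f_k\circ\Psi-f_k\|_1\lesssim\sup_{|h|\leq2d}\|f_k(\cdot+h)-f_k\|_1\lesssim M_k^9\eta_{k-1}^{1/2}e_k\lesssim e_k.$$
Therefore
\begin{equation}\label{eq.R}
\|\varphi(t)-f_k\|_1\lesssim e_{k-1}+e_k,\qquad t\in R_k.
\end{equation}

\emph{Step 4: crossing $D_k$.} Let $t'\in R_k$ and $t''\in R_{k+1}$ be the endpoints of $D_k$. Let $\Pi_k$ be mollification in the single variable $x_k$ at scale $M_k^{-2}$. On $D_k$ we have $\partial_t\Pi_k\varphi=\Pi_kL_0\varphi+iB'\partial_{x_k}\Pi_k\varphi$ and $|B'|\lesssim M_k^{-2}$. So
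$$\|\Pi_k\varphi(t'')-\Pi_k\varphi(t')\|_1\lesssim e_k.$$
Since $x_{k+2}=x_k$, inequality \eqref{eq.slice} for the next block gives
$$\|f_{k+1}-\Pi_kf_{k+1}\|_1\lesssim M_k^{-2}M_{k+1}e_{k+1}\lesssim e_{k+1}.$$
Combining these with \eqref{eq.R}, and using that $\Pi_k$ is a contraction of $L^1$, we find
$$\|f_{k+1}\|_1\leq\|f_k\|_1+C(e_{k-1}+e_k+e_{k+1}).$$
By Step 2 the norms $\|f_k\|_1$ are uniformly bounded. By \eqref{eq.R}, $m\lesssim1$ on every $R_k$.

\emph{Step 5: inside $D_k$.} Freeze $s$ and $x_{k+1}$, and put $Z=x_k+iB(t)$. This map is injective on $D_k\times\R$ and is a diffeomorphism in the interior. Moreover $d(\varphi\,dZ)=L_0\varphi\,dt\wedge dx_k$. The Cauchy--Pompeiu formula gives, at an interior point $p$,
$$2\pi|\varphi(p)|\leq\int_{D_k\times\R}\frac{|L_0\varphi|}{|Z-Z(p)|}\,dt\,dx_k+\int_{\{t',t''\}\times\R}\frac{|\varphi|}{|Z-Z(p)|}\,dx_k.$$
For any $q=(\tilde t,\tilde x)\in D_k\times[-1,1]$ we have, by \eqref{eq.omega},
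$$\int_{D_k\times[-1,1]}\frac{dp}{|Z(q)-Z(p)|}\lesssim\int_{D_k}\log\Big(2+\frac1{|B(t)-B(\tilde t)|}\Big)dt\lesssim k^22^{-k}.$$
Integrating in $p$ and in the frozen variables, we obtain
$$\int_{D_k}m\lesssim k^22^{-k}\big(e_k+m(t')+m(t'')\big)\lesssim k^22^{-k}.$$
Since $I_k\subset R_k\cup D_k\cup R_{k+1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cex}]
Let $\varphi$ range over the functions of Lemma~\ref{lem.key}. For $t\notin[0,\frac12]$ we have $L_0=\partial_t$, hence $m(t)\leq1$. Each block is disjoint from the closed set $\Sigma$, and $\sum_j\sum_{k\geq j}k^22^{-k}<\infty$. Given $\eps>0$, we can therefore choose a smooth cutoff $\psi(t)$, vanishing near $\Sigma$ and independent of $\varphi$, such that $\|(1-\psi)\varphi\|_1\leq\eps$. The functions $\psi\varphi$ are equi-integrable by Lemma~\ref{lem.ell}. So (E$_0$) holds in $B(0,1)$. By Lemma~\ref{lem.gen}, (E) holds in some ball $B(0,r)$, hence in $U:=B(0,r)\setminus\{0\}$.

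Let $\chi\in\D(B(0,r))$ equal $1$ near $0$. Then $\chi u_j\in\D(U)$, and by \eqref{eq.sol} the function $\nabla_\cL(\chi u_j)=u_j\nabla_\cL\chi$ is supported in the fixed compact set $\supp\nabla\chi\subset U$. The supports of the $\chi u_j$ accumulate at $0\notin U$. Thus (C) fails, and Lemma~\ref{lem.necC} provides $F$.
\end{proof}

\begin{Remark}
We do not know whether a system of vector fields satisfying (E) near a point always satisfies (C) in \emph{some} neighborhood of that point. For general operators the answer is negative, as we show next.
\end{Remark}

\section{Appendix}

For an elliptic operator with smooth coefficients, Theorem~\ref{thm.op} gives a neighborhood $U$ of each point such that charges in $U$ are fluxes in every $V\subset\subset U$. The main theorem of \cite{MP2}, as stated in its arXiv version, asserts that one may take $V=U$ when $A$ is also \emph{canceling}, that is, when at each point the ranges of the principal symbol for $\xi\neq0$ have trivial intersection. The following example shows that the passage to a smaller set cannot be avoided.

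\begin{Proposition}
There is a second order elliptic and canceling operator $A$ with smooth coefficients in $\Omega=(-1,1)^2$ such that, in every open set $U\subseteq\Omega$ containing $0$, some smooth function is not an $A$-flux.
\end{Proposition}

\begin{proof}
Identify $\R^2$ with $\C$. By a theorem of Pli\'s \cite[Theorem 4]{Pl} (see also \cite{Nak}), there are an integer $m$, a scalar operator with smooth coefficients and principal part $\bar\partial^m$, and a smooth solution $u$ near $0$ with $0\in\supp u\subseteq\{\re z\geq0\}$. The vector $W=(\bar\partial^p\partial^qu)_{p+q\leq m-1}$ solves a system
$$\bar\partial W=H\,\partial W+GW,$$
where $G$ is smooth and $H$ is constant and nilpotent. Indeed $\bar\partial W_{p,q}=W_{p+1,q}$ if $p+q<m-1$; next $\bar\partial W_{p,q}=\partial W_{p+1,q-1}$ if $p+q=m-1$ and $q\geq1$; and $\bar\partial W_{m-1,0}$ is given by the equation.

Let $(q_j)_{j\geq1}$ be a sequence in $(0,1)$ taking each rational value infinitely often. Put
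$$m_j=2^{j+4},\qquad z_j=q_j+i2^{-j},\qquad\Phi_j(z)=e^{-m_j(z-z_j)}-1.$$
The strips $S_j=\{z\in\bar\Omega:|\im z-2^{-j}|\leq\pi/m_j\}$ are disjoint. On $S_j$, the inequality $\re\Phi_j\geq0$ forces $\re z\leq q_j$ and $|\im z-2^{-j}|<\pi/(2m_j)$. For an invertible matrix $\Theta_j$ and a small $\eps_j>0$, the function $W_j=\Theta_jW(\eps_j\Phi_j)$ on $S_j$ thus extends by zero to a smooth function in $\Omega$, with $z_j\in\supp W_j$. It solves $\bar\partial W_j=a_j\partial W_j+b_jW_j$, where
$$a_j=\chi_j\frac{\overline{\Phi_j'}}{\Phi_j'}\,\Theta_jH\Theta_j^{-1},\qquad b_j=\chi_j\,\eps_j\overline{\Phi_j'}\,\Theta_jG(\eps_j\Phi_j)\Theta_j^{-1},$$
and $\chi_j(\im z)$ is a cutoff supported in $S_j$ and equal to $1$ on its middle half. Since $H$ is nilpotent, we can choose first $\Theta_j$ and then $\eps_j$ so that $\|a_j\|_{C^j}+\|b_j\|_{C^j}\leq2^{-j-1}$. The operator
$$A_0=\bar\partial-\Big(\sum_ja_j\Big)\partial-\sum_jb_j$$
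has smooth coefficients and invertible principal symbol, and it annihilates every $W_j$. So does $A=\nabla A_0$ annihilate every $W_j$. This operator is elliptic, and it is canceling because the range of its symbol at $\xi$ is $\xi\otimes\C^d$.

Let now $0\in U\subseteq\Omega$, and let $p\leq1$ be the smallest positive real number outside $U$. Choose $r$ with $K:=\bar B(0,2r)\subset U$, and a smooth $\chi(\re z)$ equal to $0$ for $\re z\leq-r$ and to $1$ for $\re z\geq0$. Fix a rational $q\in(0,p)$. For all large $j$ with $q_j=q$, we have $\chi W_j\in\D(U)$ and $\supp A(\chi W_j)\subseteq K$. A compact set $K'$ as in (C) would contain the corresponding points $z_j$, hence every such $q$, hence $p$. As $p\notin U$, condition (C) fails, and Lemma~\ref{lem.necC} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP} A.~Baldi, B.~Franchi and P.~Pansu, \emph{Continuous primitives for higher degree differential forms in Euclidean spaces, Heisenberg groups and applications}, arXiv:2403.16602.

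\bibitem{BM} A.~Baldi and F.~Montefalcone, \emph{The distributional divergence of horizontal vector fields vanishing at infinity on Carnot groups}, Matematiche (Catania) 78 (2023).

\bibitem{Bony} J.-M.~Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{BB} J.~Bourgain and H.~Brezis, \emph{On the equation $\diver Y=f$ and application to control of phases}, J. Amer. Math. Soc. 16 (2003), 393--426.

\bibitem{BMPR} P.~Bousquet, L.~Moonens, T.~Picon and E.~Russ, \emph{Global solvability in critical Sobolev spaces for divergence-type equations associated with elliptic systems of vector fields}, arXiv:2611.07904.

\bibitem{Co} P.~Cohen, \emph{The non-uniqueness of the Cauchy problem}, O.N.R. Technical Report 93, Stanford, 1960.

\bibitem{DP} T.~De Pauw and W.~F.~Pfeffer, \emph{Distributions for which $\diver v=F$ has a continuous solution}, Comm. Pure Appl. Math. 61 (2008), 230--260.

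\bibitem{GN} N.~Garofalo and D.-M.~Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. 49 (1996), 1081--1144.

\bibitem{HN1} C.~D.~Hill and M.~Nacinovich, \emph{A weak pseudoconcavity condition for abstract almost CR manifolds}, Invent. Math. 142 (2000), 251--283.

\bibitem{HN2} C.~D.~Hill and M.~Nacinovich, \emph{Weak pseudoconcavity and the maximum modulus principle}, arXiv:0711.1548.

\bibitem{Ho} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{JP} A.~Julia and P.~Pansu, \emph{Flat compactness of normal currents, and charges in Carnot groups}, arXiv:2303.02012.

\bibitem{Mal} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1956), 271--355.

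\bibitem{MP1} L.~Moonens and T.~Picon, \emph{Continuous solutions for divergence-type equations associated to elliptic systems of complex vector fields}, arXiv:1701.02889.

\bibitem{MP2} L.~Moonens and T.~Picon, \emph{On local continuous solvability of equations associated to elliptic and canceling linear differential operators}, arXiv:2004.07899.

\bibitem{Na} T.~Nagano, \emph{Linear differential systems with singularities and an application to transitive Lie algebras}, J. Math. Soc. Japan 18 (1966), 398--404.

\bibitem{Nak} S.~Nakane, \emph{Non-uniqueness in the Cauchy problem for partial differential operators with multiple characteristics, II}, Publ. RIMS Kyoto Univ. 21 (1985), 699--717.

\bibitem{Pl} A.~Pli\'s, \emph{A smooth linear elliptic differential equation without any solution in a sphere}, Comm. Pure Appl. Math. 14 (1961), 599--617.

\bibitem{RS} L.~P.~Rothschild and E.~M.~Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

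\bibitem{Sch} H.~H.~Schaefer, \emph{Topological vector spaces}, Springer, 1971.

\bibitem{Su} H.~J.~Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973), 171--188.

\end{thebibliography}
\end{document}
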